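\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Untwisted Minimal Surfaces Bounded by Curves of Small Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We combine the Seifert form with the Faber-Krahn inequality to show that an orientable minimal surface in $\Real^3$ whose boundary has total curvature less than $4\pi$ is a disk, unless it twists around its boundary in a set of directions of definite area. This proves the $4\pi$ conjecture for untwisted surfaces, and in particular inside simply connected two-convex regions. The general conjecture remains open.
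\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma\subset\Real^3$ be a smooth Jordan curve. Its \emph{total curvature} is
$$
\kappa(\Gamma)=\int_\Gamma|\mathbf{k}_\Gamma|\,ds.
$$
By a \emph{minimal surface bounded by $\Gamma$} we mean a possibly branched minimal immersion of a compact connected surface whose boundary is mapped homeomorphically onto $\Gamma$. When $\kappa(\Gamma)<4\pi$, Nitsche \cite{Nitsche} showed that exactly one such surface is a disk (see also \cite{LiJost}, and \cite{ALLS} for a Riemannian version). Ekholm-White-Wienholtz \cite{EWW} showed that every such surface is embedded, and that M\"obius strips do occur. The \emph{$4\pi$ conjecture} asserts that, when $\kappa(\Gamma)\le4\pi$, the disk is the only orientable one; see \cite{EWW,MeeksPerez,WhiteLectures}.

Meeks-Yau \cite{MeeksYau} proved the conjecture for surfaces in a mean convex ball whose boundary contains $\Gamma$. They use a surface of positive genus as a barrier and find a minimal disk on each side of it. For a general curve these disks can get caught on $\Gamma$. In that case Tinaglia \cite{Tinaglia} bounded the genus in terms of $\Gamma$, and White \cite{White} used mean curvature flow to exclude positive genus up to a total curvature slightly larger than $3\pi$.

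In this article we reach the constant $4\pi$ with no barriers and no convexity assumption, up to an explicit topological defect. We are not able to remove the defect in general, so we do not settle the full conjecture.

To describe the defect, let $b(n)$ be the number of local maxima on $\Gamma$ of the height function $f_n(x)=n\cdot x$. Among the directions $n\in\Sph$ for which $f_n|_\Gamma$ is Morse, let $\mathcal B_1$, $\mathcal B_2$ and $\mathcal B_3$ be the sets where $b=1$, $b=2$ and $b\ge3$, respectively. If a plane crosses $\Gamma$ transversally and $A$ is one of the arcs into which it cuts $\Gamma$, let $\hat A$ be the closed curve formed by $A$ and the segment joining its endpoints.

\begin{defn}\label{TwistDef}
Let $M$ be an embedded surface with boundary $\Gamma$. A direction $n\in\mathcal B_2$ is \emph{twisted} if some plane perpendicular to $n$ meets $\Gamma$ transversally in four points and:
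\begin{enumerate}
\item on one side of the plane, $M\setminus\Gamma$ contains a closed curve that has odd linking number with $\hat A$, for an arc $A$ on that side;
\item on the other side, $M$ contains a path joining the two arcs of $\Gamma$.
\end{enumerate}
We write $\mathcal E(M)$ for the open set of twisted directions, and call $M$ \emph{untwisted} if this set is empty.
\end{defn}

\begin{thm}\label{MainThm}
Let $M$ be an orientable minimal surface bounded by $\Gamma$, where $\kappa(\Gamma)<4\pi$. Either $M$ is the unique minimal disk bounded by $\Gamma$, or
$$
|\mathcal E(M)|\ge2\,(4\pi-\kappa(\Gamma)).
$$
In particular, if $M$ is untwisted, then it is that disk.
\end{thm}

Here $|\cdot|$ is area in $\Sph$. The main ingredient is an inequality that needs no bound on the total curvature.

\begin{thm}\label{CountThm}
If $M$ is a smoothly embedded orientable minimal surface of positive genus bounded by $\Gamma$, then
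\begin{equation}\label{CountIneq}
|\mathcal B_1|\le|\mathcal B_3|+|\mathcal E(M)|.
\end{equation}
The inequality is strict if $\mathcal B_1\neq\emptyset$.
\end{thm}

We give two situations in which the defect can be controlled. A closed region $B\subset\Real^3$ with smooth, properly embedded boundary is \emph{two-convex} if at least one principal curvature of $\partial B$ is non-negative at each point. Our sign convention makes round balls convex. Mean convex regions are two-convex, and so are both sides of a surface of non-positive Gauss curvature. Unlike a mean convex boundary, a two-convex boundary need not be a barrier for minimal surfaces.

\begin{cor}\label{TwoConvexCor}
Let $B$ be two-convex with $H_1(B;\mathbb Z_2)=0$. Suppose that $\Gamma\subset\partial B$ and $\kappa(\Gamma)<4\pi$. Then any minimal surface in $B$ bounded by $\Gamma$, orientable or not, is the unique minimal disk bounded by $\Gamma$.
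\end{cor}

\begin{rem}
Every $\Gamma$ with $\kappa(\Gamma)<4\pi$ lies on the boundary of such a region. Indeed, it lies on a properly embedded ruled plane; see Proposition \ref{RuledProp}. The real restriction in Corollary \ref{TwoConvexCor} is therefore that the surface stay on one side.
\end{rem}

The second criterion involves only the curve. Let $\mathcal E(\Gamma)$ be the set of $n\in\mathcal B_2$ for which some plane perpendicular to $n$ cuts $\Gamma$ transversally into four arcs, with both arcs on one of the sides meeting the interior of the convex hull of $\Gamma$.

\begin{cor}\label{CurveCor}
If $\kappa(\Gamma)+\frac12|\mathcal E(\Gamma)|<4\pi$, then $\Gamma$ bounds exactly one orientable minimal surface, and it is an embedded disk.
\end{cor}

To prove Theorem \ref{CountThm}, we measure the width of the widest slab, perpendicular to $n$, that separates two relative cycles of $M$ with odd Seifert pairing. This width is a subharmonic function of $n$, so it is positive on a set at least as large as a hemisphere. On the other hand, the Seifert form prevents it from being positive too often.

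Several ingredients are classical. The support function of a minimal surface satisfies a linear equation on the sphere; see \cite{LLR}. The Faber-Krahn inequality on $\Sph$ underlies the stability criterion of Barbosa-do Carmo \cite{BdC}. Our min-max heights are those of extended persistent homology \cite{CEH}, and our use of the maximum principle is that of Rad\'o's lemma; see \cite{HMW}.

Section \ref{NotationSec} fixes notation and states the results we quote. Section \ref{SubSec} shows that the slab width is subharmonic, and Section \ref{NontrivSec} shows that it is not identically zero. Section \ref{SupportSec} locates the directions in which it can be positive. The theorems and corollaries are proved in Section \ref{ProofSec}.

\section{Notation and Background}\label{NotationSec}
All chains, homology groups, intersection numbers and linking numbers are taken with $\mathbb Z_2$ coefficients.

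\subsection{Quoted results}
We use the following four facts.

\begin{thm}[\cite{EWW}]\label{EWWThm}
If $\kappa(\Gamma)\le4\pi$, then every minimal surface bounded by $\Gamma$ is smoothly embedded, up to and including the boundary.
\end{thm}

\begin{thm}[\cite{Nitsche,LiJost}]\label{NitscheThm}
If $\kappa(\Gamma)<4\pi$, then $\Gamma$ bounds exactly one minimal disk.
\end{thm}

The open sets $\mathcal B_1,\mathcal B_2,\mathcal B_3$ are invariant under $n\mapsto-n$ and cover $\Sph$ up to a null set. Milnor's formula \cite{Milnor} states that
\begin{equation}\label{MilnorEqn}
\kappa(\Gamma)=\frac12\int_{\Sph}b(n)\,dn.
\end{equation}

Finally, we need the Faber-Krahn inequality on the sphere \cite{Sperner}, together with its equality case, in the following form.

\begin{thm}\label{FKThm}
Let $u\ge0$ be a Lipschitz function on $\Sph$, not identically zero, with $\int|\nabla u|^2\le2\int u^2$. Then $|\set{u>0}|\ge2\pi$. Equality holds only if $\set{u>0}$ is a hemisphere up to a null set.
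\end{thm}

\subsection{The Seifert form}
From here through Section \ref{SupportSec}, $M$ is as in Theorem \ref{CountThm}. Since its genus is positive, $M$ is not planar.

Set $V=H_1(M)$. As $\Gamma$ is connected and bounds $M$, the natural map $V\to H_1(M,\Gamma)$ is an isomorphism. By a \emph{relative cycle} we mean a $1$-chain in $M$ with boundary in $\Gamma$. Its class in $V$ is found by closing it up with a chain in $\Gamma$.

The intersection form $I$ on $V$ is non-degenerate. The \emph{Seifert form} is defined on closed cycles by $S(\alpha,\beta)=\lk(\alpha^+,\beta)$, where $\alpha^+$ is $\alpha$ pushed off $M$ along a fixed unit normal. It satisfies
\begin{equation}\label{SeifertEqn}
S(a,a')+S(a',a)=I(a,a').
\end{equation}
A closed cycle in $M\setminus\Gamma$ can be pushed off $M$, so it has zero linking number with $\Gamma$.

\subsection{Min-max heights and gap functions}
For $a\in V\setminus\set{0}$ and $n\in\Real^3$, define
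$$
p_a(n)=\sup\set{\min_\alpha f_n:\ \alpha\mbox{ is a relative cycle in the class }a}.
$$
Each $p_a$ is positively homogeneous of degree one. It is Lipschitz with constant $R=\max_M|x|$.

The number $p_a(n)$ is never a regular value of both $f_n|_M$ and $f_n|_\Gamma$. Indeed, near such a value $c$ there is a vector field on $M$, tangent to $\Gamma$, whose flow carries $\set{f_n>c-\epsilon}$ into $\set{f_n>c+\epsilon}$.

Given a non-zero bilinear form $Q$ on $V$ and a vector $v\in\Real^3$, the \emph{gap function} is
$$
G^Q_v(n)=\max\set{p_a(n+v)+p_{a'}(-n):\ Q(a,a')=1}.
$$
We write $G^Q=G^Q_0$. For $n\ne0$, we have $G^Q(n)>0$ exactly when there are a level $c$ and relative cycles $\alpha\subset\set{f_n>c}$ and $\beta\subset\set{f_n<c}$ with $Q(\alpha,\beta)=1$. The level may be chosen transverse to $\Gamma$.

\section{Subharmonicity of the Gap}\label{SubSec}
An individual height $p_a$ need not be subharmonic, because a cycle may pass through two saddles at the same level. The remedy is to cut the cycle between the saddles and use the bilinearity of $Q$.

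\subsection{Saddle heights}
The interior critical points of $f_n|_M$ that are non-degenerate are saddles, since $f_n|_M$ is harmonic.

\begin{lem}\label{SaddleLem}
Let $x_0$ be a non-degenerate interior critical point of $f_{n_0}|_M$. For $n$ near $n_0$, let $x(n)$ be the nearby critical point of $f_n|_M$. Then $h(n)=n\cdot x(n)$ is harmonic near $n_0$ in $\Real^3$.
\end{lem}
\begin{proof}
As $n$ is normal to $M$ at $x(n)$, we have $\nabla h(n)=x(n)$. Differentiating the equation $\nabla_Mf_n=0$ in the direction $w\in\Real^3$ gives
$$
Dx(w)=-(\Hess_Mf_n)^{-1}w^\top.
$$
Hence $\Delta h=-\operatorname{tr}(\Hess_Mf_n)^{-1}$. The $2\times2$ matrix $\Hess_Mf_n$ is trace-free, and therefore so is its inverse.
\end{proof}

\subsection{Cutting a cycle}
To avoid degeneracies along $\Gamma$, we first work relative to a collar. Let $g$ solve $\Delta_Mg=-1$ with $g=0$ on $\Gamma$. It is real analytic in the interior of $M$, and $\nabla g\ne0$ along $\Gamma$. For small $\delta>0$, the set $N=\set{g\le\delta}$ is a collar of $\Gamma$, and $K=\set{g\ge\delta}$ is a compact domain with real analytic boundary.

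Define $p^\delta_a$ in the same way as $p_a$, but using $1$-chains with boundary in $N$. Retracting $N$ onto $\Gamma$ shows that
\begin{equation}\label{CollarEqn}
p_a(n)\le p_a^\delta(n)\le p_a(n)+C\delta|n|.
\end{equation}

\begin{lem}\label{CutLem}
Suppose that $n_0\ne0$ and that the critical points of $f=f_{n_0}|_M$ in $K$ are non-degenerate. Let $a\ne0$ and $c=p_a^\delta(n_0)$. Then $a=\sum_ia_i$, where each $a_i\ne0$, and for each $i$ there is a function $h_i$, harmonic near $n_0$, with
$$
h_i(n_0)=c\quad\mbox{and}\quad p^\delta_{a_i}\ge h_i\mbox{ near }n_0.
$$
\end{lem}
\begin{proof}
We first find a representative of $a$ in $\set{f\ge c}$. For every $\epsilon>0$ there is one in $\set{f>c-\epsilon}$. After making it transverse to $\partial K$ and discarding the part in $N$, we may assume that it lies in $K$ and has boundary in $\partial K$.

By \cite{Loj}, there is a triangulation of $K$ in which the semianalytic sets $\partial K$ and $K\cap\set{f\ge c}$ are subcomplexes. A neighborhood of the latter set deformation retracts onto it, preserving $\partial K$. Taking $\epsilon$ small, we obtain a simplicial representative of $a$ in $K\cap\set{f\ge c}$. We regard it as a finite collection of loops and of paths with endpoints on $\partial K$.

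Let $Z$ be the finite set of critical points of $f$ in $K\cap\set{f=c}$. We make three modifications, none of which changes the class in $H_1(M,N)$.

First, suppose that a path ends at a point of $Z\cap\partial K$. The directions in which $\Hess_Mf$ is positive form an open symmetric cone, so one of them points strictly into $N$. Extend the path a little in that direction. The new endpoint lies in $N\cap\set{f>c}$.

Second, apply for a short time the flow of $\chi\nabla_Mf$, where $\chi\ge0$ is compactly supported in $M\setminus\Gamma$ and equals one near $K$. Reconnect each path to its original endpoints along flow lines. Now $f>c$ along the chain, except at finitely many places of two kinds:
\begin{enumerate}
\item endpoints $y\in N$, from which the path leaves in the direction $\nabla_Mf(y)\ne0$;
\item passages through points of $Z$.
\end{enumerate}
Near a point of $Z$, choose coordinates in which $f=c+s^2-t^2$. A passage that enters and leaves through the same sector of $\set{f>c}$ can be pulled off the saddle. Any other passage can be deformed to run along the $s$-axis.

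Third, note that every component of $M\cap\set{f>c}$ meets $\Gamma$, by the maximum principle. Between any two consecutive exceptional places, insert an excursion to $\Gamma$ and back inside $\set{f>c}$, and cut the chain where it touches $\Gamma$.

This writes $a$ as a sum of classes $a_i$, each represented by a path or loop with at most one exceptional place. Discard those that are zero. It remains to choose the $h_i$.

If there is no exceptional place, take $h_i\equiv c$. If it is an endpoint $y$, take $h_i(n)=n\cdot y$. For $n$ near $n_0$, the function $f_n$ increases along the initial part of the path and exceeds $f_n(y)$ on the rest, so $p^\delta_{a_i}\ge h_i$.

If it is a saddle, take the function $h$ of Lemma \ref{SaddleLem}. The Morse lemma with parameters gives coordinates, depending smoothly on $n$, in which $f_n=h(n)+s^2-t^2$. Reroute the path along the $s$-axis of these coordinates. For $n$ near $n_0$ we then have $f_n\ge h(n)$ on the whole path.
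\end{proof}

\begin{prop}\label{SubProp}
For every non-zero bilinear form $Q$ and every $v\in\Real^3$, the function $G_v^Q$ is subharmonic on $\Real^3$.
\end{prop}
\begin{proof}
Define $G^\delta$ in the same way as $G_v^Q$, but using the functions $p_a^\delta$. By \eqref{CollarEqn}, it is enough to show that the continuous function $G^\delta$ is subharmonic.

A height function can have a degenerate critical point only where the second fundamental form vanishes. As $M$ is minimal and not planar, there are finitely many such points in $K$. So, for $n_0$ outside a finite union of lines, Lemma \ref{CutLem} applies at both $n_0+v$ and $-n_0$.

Fix such an $n_0$, and let $(a,a')$ attain the maximum that defines $G^\delta(n_0)$. Decompose $a=\sum a_i$ at $n_0+v$ and $a'=\sum a_j'$ at $-n_0$, with corresponding harmonic functions $h_i$ and $h_j'$. Since $Q(a,a')=1$, some pair has $Q(a_i,a_j')=1$. Thus
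$$
G^\delta(n)\ge h_i(n+v)+h_j'(-n)
$$
near $n_0$, with equality at $n_0$. The right side is harmonic, so $G^\delta$ satisfies the sub-mean value inequality on small spheres about $n_0$.

Hence $G^\delta$ is subharmonic away from finitely many lines. Lines in $\Real^3$ are polar, and so they are removable.
\end{proof}

\section{Non-Triviality of the Gap}\label{NontrivSec}
We now show that positive genus forces the gap to be positive somewhere. The first step is a form of duality.

\begin{lem}\label{DualLem}
For every $a\ne0$ and $n\in\Real^3$,
$$
\max\set{p_{a'}(-n):\ I(a,a')=1}\ge-p_a(n).
$$
\end{lem}
\begin{proof}
We may assume that $n\ne0$. Let $c>p_a(n)$ be a regular value of both $f_n|_M$ and $f_n|_\Gamma$. Set $M_+=M\cap\set{f_n\ge c}$ and $M_-=M\cap\set{f_n\le c}$.

No closed cycle in $M_+$ represents $a$. So $a$ has non-zero image in
$$
H_1(M,M_+)\cong H_1(M_-,M_-\cap\set{f_n=c}).
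$$
By Lefschetz duality, the intersection pairing of this group with $H_1(M_-,M_-\cap\Gamma)$ is perfect. Hence some relative cycle in $M_-$ has a class $a'$ with $I(a,a')=1$. For this class, $p_{a'}(-n)\ge-c$. Now let $c$ decrease to $p_a(n)$.
\end{proof}

\begin{prop}\label{NontrivProp}
There is an $n\in\Sph$ with $G^S(n)>0$.
\end{prop}
\begin{proof}
By \eqref{SeifertEqn}, if $G^I(n)>0$, then $G^S(n)>0$ or $G^S(-n)>0$. So suppose, for a contradiction, that $G^I\le0$ everywhere. Then equality holds in Lemma \ref{DualLem}, and therefore
$$
G^I_v(n)=\max_{a\ne0}\big(p_a(n+v)-p_a(n)\big).
$$
This function is bounded by $R|v|$, and it is subharmonic by Proposition \ref{SubProp}. Consequently, its averages over the spheres $\set{|n|=r}$ tend to its supremum $m(v)$ as $r\to\infty$.

For almost every $n\in\Sph$, all of the $p_a$ are differentiable at $n$. For such $n$, homogeneity gives
$$
\lim_{r\to\infty}G_v^I(rn)=\max_{a\ne0}\,v\cdot\nabla p_a(n).
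$$
This limit is at most $m(v)$, and by dominated convergence its average over $\Sph$ is $m(v)$. So it equals $m(v)$ almost everywhere.

Letting $v$ range over a countable dense set, we find that the convex hull of the finite set $\set{\nabla p_a(n):a\ne0}$ is the same polytope for almost every $n$. Let $y$ be one of its vertices. For almost every $n$ there is then an $a$ with $\nabla p_a(n)=y$. By Euler's identity, $p_a(n)=n\cdot y$.

However, by Sard's theorem, almost every plane through $y$ is transverse to both $M$ and $\Gamma$. Thus $n\cdot y$ is a regular value of $f_n|_M$ and $f_n|_\Gamma$ for almost every $n$. Such a value cannot equal any $p_a(n)$, which is the desired contradiction.
\end{proof}

\section{Directions of Positive Gap}\label{SupportSec}
Set
$$
\Omega=\set{n\in\Sph:\ G^S(n)>0}.
$$
Let $H$ be an open half-space whose boundary crosses $\Gamma$ transversally. A relative cycle in $H$ is \emph{closable} if each arc of $\Gamma\cap H$ contains an even number of its boundary points. A closable cycle represents the same class as a closed cycle in $(M\setminus\Gamma)\cap H$.

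\begin{lem}\label{ClosableLem}
Let $n\in\mathcal B_1\cup(\mathcal B_2\setminus\mathcal E(M))$. Let $\alpha$ and $\beta$ be relative cycles lying strictly on opposite sides of a plane that is perpendicular to $n$ and crosses $\Gamma$ transversally. If either one is closable, then $S(\alpha,\beta)=S(\beta,\alpha)=0$.
\end{lem}
\begin{proof}
We may assume that $\alpha$ is a closed cycle in $(M\setminus\Gamma)\cap H$, where $H$ is one of the two sides. If $\beta$ is also closable, then the two classes have closed representatives separated by a plane. These do not link.

Otherwise there are exactly two arcs of $\Gamma$ on each side, and $\beta$ contains a path joining the two arcs on its side. In particular, $n\in\mathcal B_2$. Close up $\beta$ by a chain in $\Gamma$ to obtain $\bar\beta$. This chain covers exactly one arc $A$ of $\Gamma\cap H$, so $\bar\beta$ differs from $\hat A$ by a cycle outside $H$. As $\alpha$ and $\bar\beta$ are disjoint,
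$$
S(\alpha,\beta)=S(\beta,\alpha)=\lk(\alpha,\bar\beta)=\lk(\alpha,\hat A).
$$
The last number vanishes because $n$ is not twisted.
\end{proof}

\begin{prop}\label{SupportProp}
The set $\Omega$ has the following properties:
\begin{enumerate}
\item if $n\in\mathcal B_1$, then neither $n$ nor $-n$ lies in $\Omega$;
\item if $n\in\mathcal B_2\setminus\mathcal E(M)$, then at most one of $n$ and $-n$ lies in $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
By the convex hull property, a plane that separates two non-empty cycles of $M$ must cross $\Gamma$. If $n\in\mathcal B_1$, there is one arc on each side of such a plane. Every relative cycle on either side is then closable, and Lemma \ref{ClosableLem} gives Item (1).

For Item (2), suppose that both $n$ and $-n$ lie in $\Omega$. Then there are levels $c_1,c_2$ transverse to $\Gamma$, and relative cycles $\alpha_i\subset\set{f_n>c_i}$ and $\beta_i\subset\set{f_n<c_i}$, with
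$$
S(\alpha_1,\beta_1)=1\quad\mbox{and}\quad S(\beta_2,\alpha_2)=1.
$$
By Lemma \ref{ClosableLem}, none of these four cycles is closable. So both levels meet $\Gamma$ in four points. Hence both lie strictly between the higher local minimum and the lower local maximum of $f_n|_\Gamma$. It follows that inclusion matches the two upper arcs at one level with the two upper arcs at the other, and likewise for the lower arcs.

Let $\alpha$ be whichever of $\alpha_1,\alpha_2$ belongs to the higher level. Let $\beta$ be whichever of $\beta_1,\beta_2$ belongs to the lower level. For $i=1,2$, both $\alpha$ and $\alpha_i$ lie above $c_i$, and each has an odd number of boundary points on each upper arc. So $\alpha+\alpha_i$ is closable at the level $c_i$. The same holds for $\beta+\beta_i$. Lemma \ref{ClosableLem} and bilinearity now give
$$
S(\alpha,\beta)=S(\alpha_1,\beta_1)=1\quad\mbox{and}\quad S(\beta,\alpha)=S(\beta_2,\alpha_2)=1.
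$$
By \eqref{SeifertEqn}, $I(\alpha,\beta)=0$.

On the other hand, $\alpha$ and $\beta$ are disjoint. So $I(\alpha,\beta)$ is the parity of the number of boundary points of $\beta$ on a chain in $\Gamma$ that closes up $\alpha$. This chain covers exactly one lower arc, and that arc contains an odd number of boundary points of $\beta$. Hence $I(\alpha,\beta)=1$, a contradiction.
\end{proof}

\section{Proofs of the Main Results}\label{ProofSec}
We first combine the results of the last three sections.

\begin{proof}[Proof of Theorem \ref{CountThm}]
The function $u=\max\set{G^S,0}$ is Lipschitz and homogeneous of degree one. It is subharmonic by Proposition \ref{SubProp}, and it is not identically zero by Proposition \ref{NontrivProp}. Its restriction to the sphere therefore satisfies $\Delta_{\Sph}u+2u\ge0$ weakly. Testing this against $u$ and applying Theorem \ref{FKThm} gives $|\Omega|\ge2\pi$.

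Together with Proposition \ref{SupportProp}, this yields
$$
4\pi\le2|\Omega|=\int_{\Sph}\big(1_\Omega(n)+1_\Omega(-n)\big)\,dn\le|\mathcal B_2|+|\mathcal E(M)|+2|\mathcal B_3|.
$$
As $4\pi=|\mathcal B_1|+|\mathcal B_2|+|\mathcal B_3|$, this is \eqref{CountIneq}.

If equality holds, then $\Omega$ is a hemisphere up to a null set. The set $\mathcal B_1$ is open, symmetric and disjoint from $\Omega$, so it must be empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Theorem \ref{EWWThm}, $M$ is smoothly embedded. If its genus is zero, Theorem \ref{NitscheThm} applies. Otherwise, \eqref{MilnorEqn} and Theorem \ref{CountThm} give
$$
2\big(\kappa(\Gamma)-4\pi\big)=\int_{\Sph}(b-2)\,dn\ge|\mathcal B_3|-|\mathcal B_1|\ge-|\mathcal E(M)|.\qedhere
$$
\end{proof}

\begin{rem}
The strict inequality in Theorem \ref{CountThm} shows that an untwisted orientable $M$ is also a disk when $\kappa(\Gamma)=4\pi$, provided that $\mathcal B_1\ne\emptyset$.
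\end{rem}

\begin{proof}[Proof of Corollary \ref{TwoConvexCor}]
Let $M\subset B$ be a minimal surface bounded by $\Gamma$. It is embedded by Theorem \ref{EWWThm}. Any closed curve $\gamma\subset M\setminus\Gamma$ can be pushed slightly into the interior of $B$ without crossing $\Gamma$. It bounds a chain there, so $\lk(\gamma,\Gamma)=0$. A one-sided curve in $M$ would have odd linking number with $\Gamma$. Hence $M$ is orientable.

Now suppose that $\gamma$ lies in an open half-space $H$. By Proposition \ref{MorseProp}, the pushed curve bounds a chain in $\operatorname{int}(B)\cap H$. This set is disjoint from $\hat A$ for each arc $A$ of $\Gamma\cap H$, so $\lk(\gamma,\hat A)=0$. Thus $M$ is untwisted, and Theorem \ref{MainThm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CurveCor}]
Let $M$ be an orientable minimal surface of positive genus bounded by $\Gamma$. It is embedded and not planar. By the strong maximum principle, $M\setminus\Gamma$ lies in the interior $U$ of the convex hull of $\Gamma$.

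Let $n\in\mathcal E(M)$, and let $\gamma\subset H$ be the closed curve given by Definition \ref{TwistDef}. Since $\lk(\gamma,\Gamma)=0$, both arcs of $\Gamma\cap H$ have odd linking number with $\gamma$. As $\gamma$ bounds in the convex set $U\cap H$, both arcs meet $U$. Hence $\mathcal E(M)\subset\mathcal E(\Gamma)$, which contradicts Theorem \ref{MainThm}. Theorems \ref{EWWThm} and \ref{NitscheThm} complete the proof.
\end{proof}

We finish with the construction mentioned in the introduction.

\begin{prop}\label{RuledProp}
If $\kappa(\Gamma)<4\pi$, then $\Gamma$ lies on a smooth, properly embedded ruled plane whose two sides are two-convex and contractible.
\end{prop}
\begin{proof}
By \eqref{MilnorEqn} there is an $n\in\mathcal B_1$. Each level of $f_n$ strictly between the two extreme values on $\Gamma$ meets $\Gamma$ in two points. Take the line through these points.

Near the maximum, parametrize $\Gamma$ so that $f_n(\Gamma(t))=z_0-t^2$. The midpoint $\frac12(\Gamma(t)+\Gamma(-t))$ and the non-zero direction $\frac1{2t}(\Gamma(t)-\Gamma(-t))$ are smooth even functions of $t$. Hence they are smooth functions of the height, up to $z_0$. The same holds at the minimum.

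So the family of lines extends smoothly to all heights, with one line in each level plane. Its union is a properly embedded ruled plane, and so has non-positive Gauss curvature. Each of its sides is a bundle of half-planes over $\Real$.
\end{proof}

\appendix
\section{}
The following property of two-convex regions is standard; compare \cite{Sha,Wu}. We include a proof because we allow unbounded regions and weak inequalities.

\begin{prop}\label{MorseProp}
Let $B$ be two-convex and let $H$ be an open half-space. If a $1$-cycle $\gamma\subset\operatorname{int}(B)\cap H$ bounds in $B$, then it bounds in $\operatorname{int}(B)\cap H$.
\end{prop}
\begin{proof}
Choose a closed round ball $D\subset H$, centered at some $q\notin\partial B$, that contains $\gamma$ in its interior. We may assume that $\rho(x)=|x-q|^2$ is Morse on $\partial B$ and that $\partial D$ is transverse to $\partial B$.

The function $\rho$ is proper on $B$ and has no critical points in $\Real^3\setminus D$. By Morse theory for manifolds with boundary, $B$ is obtained from $B\cap D$, up to homotopy, by attaching cells. There is one cell for each critical point of $\rho|_{\partial B}$ outside $D$ at which $\nabla\rho$ points into $B$, and its dimension is the index of that critical point.

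At such a point the eigenvalues of $\Hess_{\partial B}\rho$ are $2+2|x-q|k_i$, where $k_1,k_2$ are the principal curvatures. At least one of these is positive, so every cell has dimension at most one. Therefore $H_1(B\cap D)\to H_1(B)$ is injective, and $\gamma$ bounds in $B\cap D$. The bounding chain can then be pushed into the interior of $B\cap D$.
\end{proof}

\end{document}
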